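\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{\textup{up}}
\newcommand{\down}{\textup{down}}

\begin{document}

\title{A Short Proof of the Higher Dimensional\\ Discrete Cheeger Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral gap of a graph is at most its Cheeger constant. Parzanchevski, Rosenthal and Tessler proved an analogous inequality for $k$-dimensional simplicial complexes with complete $(k-1)$-skeleton. Gundert and Szedl\'ak removed the assumption on the skeleton by two separate arguments, each leading to its own refinement of the inequality.

We derive both refinements from a single application of the Cauchy--Schwarz inequality, in which a set of faces is paired with the boundary of the cut it defines. It then only remains to bound the length of this explicit cycle, which is a matter of counting. The proof is self-contained, takes little more than a page, and also gives a bound that contains both refinements.
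\end{abstract}

\section*{Introduction}

A common way to certify that a graph is an expander is to compute an eigenvalue (see the survey \cite{HLW}). This rests on one half of the discrete Cheeger inequality \cite{AM}: if $G$ has vertex set $V$ and $\lambda(G)$ is the second smallest eigenvalue of its Laplacian, then
\[
\lambda(G)\le h(G):=\min_{\emptyset\ne A\subsetneq V}\frac{|V|\,|E(A,V\setminus A)|}{|A|\,|V\setminus A|}.
\]

Now let $X$ be a finite simplicial complex of dimension $k\ge1$ on a set $V$ of $n$ vertices. The role of $\lambda(G)$ is taken by the spectral gap $\lambda(X)$ of Eckmann's upper Laplacian \cite{Eck}, which we recall in Section~\ref{sec:prelim}. To define a Cheeger constant, one compares $X$ with its \emph{completion} $K(X)$. By a \emph{facet} of a set we mean a subset with one element less, and $K(X)$ arises from $X$ by adding every $(k+1)$-subset of $V$ all of whose facets lie in $X$.

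Given a partition of $V$ into non-empty blocks $A_0,\dots,A_k$, let $F^\partial$ consist of the $k$-faces of $K(X)$ that meet every block, and let $F=F^\partial\cap X$. Put
\[
h(X):=\min\frac{n\,|F|}{|F^\partial|},
\]
the minimum being over all partitions with $F^\partial\neq\emptyset$. Such partitions exist because $X$ has a $k$-face.

\begin{theorem}[Parzanchevski, Rosenthal and Tessler \cite{PRT}]\label{thm:PRT}
If the $(k-1)$-skeleton of $X$ is complete, then $\lambda(X)\le h(X)$.
\end{theorem}

Answering a question from \cite{PRT}, Gundert and Szedl\'ak \cite{GS} showed that the hypothesis is unnecessary. They proved two stronger statements, and the purpose of this note is to give a simpler proof of both. The first one takes degrees into account.

\begin{theorem}[Gundert and Szedl\'ak \cite{GS}]\label{thm:C}
Let $X$ be any $k$-dimensional complex and fix a partition attaining $h(X)$. For a $(k-1)$-face $\sigma$ let $d(\sigma)$ be the number of members of $F^\partial$ containing it, and let
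\[
C(X):=\max_{\tau\in F^\partial}\sum_{v\in\tau}d(\tau\setminus\{v\}).
\]
Then
\[
\lambda(X)\le\frac{C(X)}{n}\,h(X)\le h(X).
\]
If no $(k-1)$-face lies in more than $D$ of the $k$-faces of $K(X)$, then $C(X)\le(k+1)D$, so that $\lambda(X)\le\frac{(k+1)D}{n}h(X)$.
\end{theorem}

The second one allows more cuts. The \emph{cut} of a set $U$ of $(k-1)$-faces of $X$ is the set $S$ of those $k$-faces of $K(X)$ that have an odd number of facets in $U$. We call $U$ and its cut \emph{partite} if $V$ can be split into $k$ blocks so that each member of $U$ has one vertex in every block. Every set $F^\partial$ is a partite cut (see Section~\ref{sec:C}). Put
\[
h'(X):=\min\Bigl\{\frac{n\,|S\cap X|}{|S|}: S\text{ a non-empty partite cut}\Bigr\}.
\]
This is the parameter $h'(X)$ of \cite{GS}, since $|S\cap X|$ and $|S|$ are the Hamming norms of the $\Z_2$-coboundaries, in $X$ and in $K(X)$, of the cochain with support $U$.

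\begin{theorem}[Gundert and Szedl\'ak \cite{GS}]\label{thm:hprime}
Every $k$-dimensional complex $X$ satisfies $\lambda(X)\le h'(X)$.
\end{theorem}

Our argument gives slightly more. For a member $\tau$ of a cut $S$, count the vertices covered by $\tau$ and its neighbors in $S$:
\[
\nu(\tau):=\Bigl|\,\bigcup\{\tau'\in S:|\tau\cap\tau'|\ge k\}\Bigr|.
\]
Let $\bar\nu(S)$ be the average of $\nu(\tau)$ over $\tau\in S$.

\begin{theorem}\label{thm:common}
For every $k$-dimensional complex $X$ and every non-empty partite cut $S$,
\[
\lambda(X)\le\bar\nu(S)\,\frac{|S\cap X|}{|S|}.
\]
\end{theorem}

\subsection*{Discussion of Results.}
\begin{enumerate}
\item Theorem~\ref{thm:common} contains both results of \cite{GS}. Indeed, $\nu(\tau)\le n$ always holds, and for $S=F^\partial$ we have $\nu(\tau)\le k+1+\sum_{v\in\tau}(d(\tau\setminus\{v\})-1)\le C(X)$. It can be better than both at once (Section~\ref{sec:examples}).

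\item The simplification comes from Proposition~\ref{prop:main}, which bounds $\lambda(X)$ in terms of the length of one explicit cycle $y$. The trivial estimate of the entries of $y$ already gives Theorem~\ref{thm:C}, and with it $\lambda(X)\le h(X)$. Keeping track of signs gives Theorems~\ref{thm:hprime} and~\ref{thm:common}. Section~\ref{sec:earlier} says which steps of the earlier proofs disappear.

\item Several ingredients are known, and we prove each of them where it is used. Projecting onto the space of cycles and the sign observation in Lemma~\ref{lem:signs} come from \cite[Lemmas~7 and~9]{GS}. Pairing a potential with a flow is a standard device for electrical networks. Our two estimates for $\|y\|$ are instances of known bounds on the \emph{largest} Laplacian eigenvalue. The trivial one corresponds to a bound of Fan, Wu and Wang \cite{FWW}. The signed one, Lemma~\ref{lem:count}, is a special case of a lemma of Zhang and Fan \cite[Lemma~4.1]{ZF}, and its proof is their computation. Their result extends a bound of Das \cite{Das} for graphs and sharpens the bound $n$ of Duval and Reiner \cite{DR}.
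\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Chains.}
We write $X_i$ for the set of $i$-dimensional faces of $X$. Fix a linear order on $V$, and consider the real vector space that has the subsets of $V$ as an orthonormal basis. A vector in this space is also viewed as a function on subsets. The \emph{boundary} of $\tau=\{v_0<\dots<v_i\}$ is
\[
\partial\tau:=\sum_{j=0}^i(-1)^j\,(\tau\setminus\{v_j\}),
\]
and $[\tau:\sigma]$ denotes the coefficient of $\sigma$ in $\partial\tau$. Extended linearly, this map satisfies $\partial\partial=0$.

Let $C^{k-1}$ be the span of $X_{k-1}$, and let $Z_{k-1}=C^{k-1}\cap\ker\partial$ be the space of \emph{cycles} of $X$. All facets of a $k$-face of the completion lie in $X$, so
\begin{equation}\label{eq:cycle}
\partial\tau\in Z_{k-1}\qquad\text{for all }\tau\in K(X)_k .
\end{equation}

\paragraph{The Spectral Gap.}
The \emph{upper Laplacian} acts on $C^{k-1}$ by
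\[
L^\up g=\sum_{\tau\in X_k}\langle g,\partial\tau\rangle\,\partial\tau.
\]
It is positive semidefinite and maps into $Z_{k-1}$. The \emph{spectral gap} $\lambda(X)\ge0$ is its smallest eigenvalue on $Z_{k-1}$, which is the orthogonal complement of the coboundaries. Hence
\begin{equation}\label{eq:gap}
\lambda(X)\,\|z\|^2\le\sum_{\tau\in X_k}\langle z,\partial\tau\rangle^2\qquad\text{for all }z\in Z_{k-1}.
\end{equation}
Reordering $V$ amounts to changing the signs of some basis vectors and does not affect $\lambda(X)$.

\section{Examples}\label{sec:examples}

The two examples below are not needed for the proofs. Let $P$ be the six-vertex triangulation of the real projective plane. According to \cite[Section~3]{GS}, we have $\lambda(P)\approx0.764$, $h'(P)\le\frac32$ and $h(P)\ge2$.

First, let $X$ consist of $P$ and $n-6$ isolated vertices, where $n\ge12$. Then $X$ and $P$ have the same partite cuts and the same non-empty sets $F^\partial$, and $C(X)=6$. Theorem~\ref{thm:C} therefore bounds $\lambda(X)$ by $h(P)\ge2$, and Theorem~\ref{thm:hprime} bounds it by $\frac n6h'(P)\ge2\lambda(P)>\frac32$. Since $\nu(\tau)\le6$, Theorem~\ref{thm:common} gives a bound of at most $h'(P)\le\frac32$.

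Second, the word ``partite'' cannot be dropped. The support of a non-trivial $\Z_2$-cocycle of $P$ has a non-empty cut $S$ with $S\cap P=\emptyset$, although $\lambda(P)>0$.

\section{The Earlier Proofs}\label{sec:earlier}

The proof of Theorem~\ref{thm:PRT} in \cite{PRT} orders $V$ block by block. It evaluates the Rayleigh quotient of the function that equals $(-1)^l|A_l|$ on the $(k-1)$-faces meeting all blocks but $A_l$, and vanishes elsewhere. If the skeleton is incomplete, this function need not be a cycle.

For Theorem~\ref{thm:C}, Gundert and Szedl\'ak keep this function, compute its coboundary and project it onto $Z_{k-1}$. To show that the projection is long, they distribute its squared norm over the members of $F^\partial$ with weights $1/d(\sigma)$ and solve a weighted minimization problem in each simplex \cite[Lemmas~6--8]{GS}. For Theorem~\ref{thm:hprime} they start again with a $0/1$-valued function. They extend cycles by zero to the complete complex and use the identity $L^\up+L^\down=nI$ that holds there \cite[Lemmas~9 and~10]{GS}.

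Our starting point is that, for a complete skeleton, the function of \cite{PRT} is just $\sum_{\tau\in F^\partial}\partial\tau$. Read in this way it is a cycle in \emph{every} complex, by \eqref{eq:cycle}. In general its Rayleigh quotient is hard to control, so we use it only to certify that the projection of a $0/1$-valued function is long. This removes the weighted test function, the computation of its coboundary and the weighted minimization. It also removes the passage to the complete complex: the identity used there is replaced by a local form of it, the count in Lemma~\ref{lem:count}.

\section{Our Results}

\subsection{The Boundary of a Cut}

Let $U\subseteq X_{k-1}$ be partite, with non-empty cut $S$. Order $V$ so that each of the $k$ blocks is an interval, and put
\[
f:=\sum_{\sigma\in U}\sigma,\qquad
c(\tau):=\langle f,\partial\tau\rangle\quad\text{for }\tau\in K(X)_k,\qquad
y:=\sum_{\tau\in S}c(\tau)\,\partial\tau .
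\]

\begin{lemma}\label{lem:signs}
We have $c(\tau)=\pm1$ if $\tau\in S$, and $c(\tau)=0$ otherwise.
\end{lemma}

\begin{proof}
This is clear if $\tau$ has no facet in $U$. Otherwise $\tau$ has two vertices $a,b$ in one block and a single vertex in each other block, so only $\tau\setminus\{a\}$ and $\tau\setminus\{b\}$ can lie in $U$. As $a$ and $b$ are consecutive in $\tau$, we get $c(\tau)=\pm\bigl(f(\tau\setminus\{a\})-f(\tau\setminus\{b\})\bigr)$.
\end{proof}

\begin{proposition}\label{prop:main}
$\lambda(X)\,|S|^2\le|S\cap X|\cdot\|y\|^2$.
\end{proposition}

\begin{proof}
Let $z$ be the orthogonal projection of $f$ onto $Z_{k-1}$. By \eqref{eq:cycle} we have $\langle z,\partial\tau\rangle=c(\tau)$ for all $\tau\in K(X)_k$. So Lemma~\ref{lem:signs} and \eqref{eq:gap} give
\[
\langle z,y\rangle=|S|\qquad\text{and}\qquad\lambda(X)\,\|z\|^2\le|S\cap X|.
\]
Now apply $\langle z,y\rangle^2\le\|z\|^2\|y\|^2$.
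\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}\label{sec:C}

Given $A_0,\dots,A_k$, let $U$ be the set of $(k-1)$-faces with one vertex in each of $A_0,\dots,A_{k-1}$. Merging $A_k$ with $A_{k-1}$ shows that $U$ is partite. A $k$-face $\sigma\cup\{v\}$ of $K(X)$ with $\sigma\in U$ has one facet in $U$ if $v\in A_k$, and two otherwise. Hence the cut of $U$ is $S=F^\partial$, and $S\cap X=F$.

By Lemma~\ref{lem:signs}, the entry $y(\sigma)$ is a sum of $d(\sigma)$ signs. Therefore
\[
\|y\|^2\le\sum_{\sigma\in X_{k-1}}d(\sigma)^2=\sum_{\tau\in S}\sum_{v\in\tau}d(\tau\setminus\{v\})\le C(X)\,|S|,
\]
and Proposition~\ref{prop:main} yields $\lambda(X)\le C(X)|F|/|F^\partial|=\frac{C(X)}{n}h(X)$.

For $\tau\in F^\partial$ and $v\in\tau\cap A_l$, the number $d(\tau\setminus\{v\})$ is at most $|A_l|$, and it is at most $D$ under the degree hypothesis. Summing over $v$ gives $C(X)\le n$ and $C(X)\le(k+1)D$. \qed

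\subsection{Proof of Theorems~\ref{thm:hprime} and~\ref{thm:common}}

Let $S$ again be an arbitrary non-empty partite cut.

\begin{lemma}[cf.\ \cite{ZF}]\label{lem:count}
$\|y\|^2\le\sum_{\tau\in S}\nu(\tau)$.
\end{lemma}

Together with Proposition~\ref{prop:main}, this is Theorem~\ref{thm:common}. Since $\nu(\tau)\le n$, Theorem~\ref{thm:hprime} follows by taking a cut that attains $h'(X)$. It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
In the expansion
\[
\|y\|^2=\sum_{\tau,\tau'\in S}c(\tau)c(\tau')\,\langle\partial\tau,\partial\tau'\rangle,
\]
the terms with $\tau=\tau'$ add up to $(k+1)|S|$. A term with $\tau\ne\tau'$ vanishes unless $\sigma=\tau\cap\tau'$ is a common facet, that is, unless $\rho=\tau\cup\tau'$ has $k+2$ elements. In that case the coefficient of $\sigma$ in $\partial\partial\rho=0$ is $[\rho:\tau][\tau:\sigma]+[\rho:\tau'][\tau':\sigma]$, whence
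\[
\langle\partial\tau,\partial\tau'\rangle=[\tau:\sigma][\tau':\sigma]=-[\rho:\tau][\rho:\tau'].
\]
Group these terms by $\rho$. If a $(k+2)$-set $\rho$ contains $m_\rho\ge2$ members $\tau$ of $S$, and we write $\varepsilon_\tau=c(\tau)[\rho:\tau]=\pm1$ for each of them, then $\rho$ contributes
\[
-\sum_{\tau\ne\tau'}\varepsilon_\tau\varepsilon_{\tau'}=m_\rho-\Bigl(\sum_\tau\varepsilon_\tau\Bigr)^2\le m_\rho .
\]
Each $\tau\in S$ lies in exactly $\nu(\tau)-k-1$ such sets $\rho$, one for each vertex outside $\tau$ that is counted by $\nu(\tau)$. So the numbers $m_\rho$ add up to $\sum_{\tau\in S}\nu(\tau)-(k+1)|S|$, and the lemma follows.
\end{proof}

\end{document}
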